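\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CN}{\mathcal{N}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Eff}{Eff}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\rk}{rk}

\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{On the tangent bundle in families of Fano manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
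\maketitle

\section*{Introduction}

Let $X$ be a Fano manifold, that is, a complex projective manifold with $-K_X$ ample. With respect to $-K_X$, its tangent bundle $T_X$ is stable, strictly semistable or unstable. We call this the \emph{type} of $T_X$. By Kobayashi \cite{Ko} and L\"ubke \cite{Lu}, the unstable type excludes a K\"ahler--Einstein metric. Since Fano manifolds are classified up to deformation, one would like to know whether the type depends only on the deformation class. Stability and semistability are open conditions, so the question is whether they survive specialisation in a smooth Fano family.

Much of the birational geometry of $X$ does survive. Wi\'sniewski \cite{Wi} showed that the nef cone is constant in such a family, and de Fernex and Hacon \cite{dFH} showed that the Cox rings vary flatly. For the tangent bundle, the evidence comes from low dimensions. Fahlaoui \cite{Fa} settled the case of surfaces. For 3-folds, Steffens \cite{St} found that the type is constant on each family, and that a non-stable $T_X$ is always destabilised by the relative tangent sheaf of a contraction. The last statement, expected in all dimensions in \cite{St,Pe}, was disproved by Kanemitsu \cite{Ka} with $b_2=1$ and by Reynolds \cite{Re} with $b_2=4$; see also \cite{CL,Wu}. Their unstable examples are rigid, and to our knowledge deformation invariance has not been decided in any dimension $\geq 4$.

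We prove two theorems. The first says that instability caused by a contraction is a property of the whole deformation class.

\begin{maintheorem}\label{main1}
Let $X$ and $X'$ be deformation equivalent Fano manifolds of any dimension, and let $\varphi\colon X\dashrightarrow Y$ be a rational contraction.

Then there is a rational contraction $\varphi'\colon X'\dashrightarrow Y'$ such that $T_{X/Y}$ and $T_{X'/Y'}$ have the same rank and the same first Chern class, hence the same slope. If $\varphi$ is a morphism, so is $\varphi'$.
\end{maintheorem}

The second answers the question in every dimension.

\begin{maintheorem}\label{main2}
The type of the tangent bundle is a deformation invariant of Fano $n$-folds if and only if $n\leq 3$.

For every $n\geq 4$ there is a smooth family $(X_t)$ of Fano $n$-folds with $b_2=2$ such that $T_{X_t}$ is stable for $t\neq 0$ and $T_{X_0}$ is unstable.
\end{maintheorem}

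A more precise statement is theorem \ref{pencils} below. It shows that arbitrarily many Harder--Narasimhan polygons can occur in one deformation class. The general fibre of a jump can even be rational homogeneous (example \ref{flag}). For $n\leq 3$ we rely on \cite{Fa,St} and treat only the family of 3-folds which was discovered later.

The tool for theorem \ref{main1} is the Cox ring. A rational contraction singles out a face of the effective cone, and we read off $c_1(T_{X/Y})$ from the functional equation of the Hilbert series of this face. For theorem \ref{main2} we restrict subsheaves to the fibres of two contractions, in the manner of Hwang's use of rational curves \cite{Hw}.

We do not know whether the type can jump when $b_2=1$. In the degeneration found by Pasquier and Perrin \cite{PP} it does not, by \cite{Ka}.

\section{Preliminaries}

We work over $\CC$. Let $X$ be a Fano manifold of dimension $n$. The group $\Pic(X)=H^2(X,\ZZ)$ is a lattice, and we write it additively. For a torsion free sheaf $\CF\neq 0$ put
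$$\deg\CF=c_1(\CF).(-K_X)^{n-1},\qquad \mu(\CF)=\deg\CF/\rk\CF .$$
The largest and smallest slopes in its Harder--Narasimhan filtration are $\mu_{\max}(\CF)$ and $\mu_{\min}(\CF)$. A \emph{foliation} is a saturated subsheaf of $T_X$ closed under the Lie bracket. For a vector bundle $E$, the space $\PP(E)$ parametrises lines in $E$.

A \emph{family} is a smooth projective morphism onto a smooth connected curve, all of whose fibres are Fano. Two Fano manifolds are \emph{deformation equivalent} if a chain of families joins them. Parallel transport along such a chain identifies their Picard groups, and it preserves canonical classes and intersection numbers.

\begin{definition}
(1) A \emph{rational contraction} $\varphi\colon X\dashrightarrow Y$ is a small $\mathbb Q$-factorial modification of $X$, followed by a surjective morphism with connected fibres onto a normal projective variety.

(2) The sheaf $T_{X/Y}\subset T_X$ consists of the vector fields which annihilate the field $\CC(Y)$. For a morphism it is the usual relative tangent sheaf.

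(3) A class $L\in\Pic(X)$ is \emph{movable} if $|L|$ is non-empty and has no fixed component.
\end{definition}

\begin{theorem}[Cox rings]\label{cox}
Let $R=\bigoplus_{M\in\Pic(X)}H^0(X,M)$.
\begin{enumerate}
\item[(a)] $R$ is finitely generated \cite{BCHM} and factorial \cite{ADHL}, and it has rational singularities \cite{Br,GOST}. In particular, the effective cone $\Eff(X)\subset\Pic(X)\otimes\RR$ is rational polyhedral and strictly convex.
\item[(b)] There is an open subset $\widehat X\subset\Spec R$ which is a torus bundle over $X$. The preimage in $\widehat X$ of a prime divisor of $X$ is cut out by a homogeneous prime element of $R$ \cite{ADHL}.
\item[(c)] Every movable class $L$ defines a rational contraction $X\dashrightarrow Y$, for which $\CC(Y)$ consists of the quotients of sections of multiples of $L$. Every rational contraction arises in this way, and the morphisms are given by the nef movable classes \cite{HK}.
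\end{enumerate}
\end{theorem}

\begin{theorem}[Wi\'sniewski \cite{Wi}, de Fernex--Hacon \cite{dFH}]\label{constant}
Deformation equivalent Fano manifolds have the same nef cone and the same function $M\mapsto h^0(X,M)$.
\end{theorem}

The second assertion also follows at once from the extension theorem of Siu and P\u aun \cite{Pa}. Over a small disc, write $M=mK+(M-mK)$ with $m\gg 0$. The last summand has a smooth metric of positive curvature, so all sections of $M$ on the central fibre extend.

The following lemma is standard.

\begin{lemma}\label{integrable}
Let $0\neq\CF\subsetneq T_X$ be saturated. If $\mu_{\min}(\CF)>0$ and $\mu_{\min}(\CF)\geq\mu_{\max}(T_X/\CF)$, then $\CF$ is a foliation.
\end{lemma}

\begin{proof}
The bracket induces a linear map $(\CF\otimes\CF)/\text{torsion}\to T_X/\CF$. In characteristic zero the source has minimal slope $2\mu_{\min}(\CF)$. This exceeds $\mu_{\max}(T_X/\CF)$, so the map vanishes.
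\end{proof}

The lemma applies to a proper saturated subsheaf of slope $\mu_{\max}(T_X)$. It also applies to every proper term of the Harder--Narasimhan filtration with $\mu_{\min}>0$.

\section{Fano manifolds with a rational contraction}

Let $\varphi\colon X\dashrightarrow Y$ be the rational contraction defined by a movable class $L$. Let $\sigma$ be the face of $\Eff(X)$ which contains $L$ in its relative interior, and put
$$S=\bigoplus_{M\in\sigma\cap\Pic(X)}H^0(X,M),\qquad
P_\sigma(t)=\sum_{M\in\sigma\cap\Pic(X)}h^0(X,M)\,t^M .$$
Theorem \ref{main1} will be deduced from the following formula.

\begin{theorem}\label{formula}
The series $P_\sigma$ is a rational function, and
$$P_\sigma(t^{-1})=(-1)^{\dim Y+\dim\sigma}\;t^{\,c}\,P_\sigma(t),
\qquad\text{where}\quad c=-K_X-c_1(T_{X/Y}).$$
\end{theorem}

For $\sigma=\Eff(X)$ this amounts to the known description of the canonical module of a Cox ring, cf.\ \cite{HaKu}. In general, $c$ also takes account of multiple fibres and of divisors contracted by $\varphi$. We need one lemma.

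\begin{lemma}\label{face}
\begin{enumerate}
\item[(i)] If a product of non-zero elements of $R$ lies in $S$, then so does each factor.
\item[(ii)] $S$ is finitely generated, factorial and Cohen--Macaulay.
\item[(iii)] The quotients of homogeneous elements of $S$ of equal degree form the field $\CC(Y)$.
\item[(iv)] Let $x\in S$ be a homogeneous prime. The degrees of the homogeneous elements of $S$ not divisible by $x$ span the vector space $\langle\sigma\rangle$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Choose an integral linear form which is non-negative on $\Eff(X)$ and cuts out $\sigma$. It makes $R$ a non-negatively graded domain whose part of degree zero is $S$.

(ii) The homogeneous generators of $R$ with degree in $\sigma$ generate $S$, and (i) shows that $S$ is factorial. As an $S$-module, $S$ is a direct summand of $R$. By Boutot's theorem \cite{Bo} it has rational singularities, so it is Cohen--Macaulay.

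(iii) Let $f,f'\in S$ be non-zero of degree $M$. For $m\gg0$ we have $mL-M\in\sigma$, so $j(mL-M)$ is effective for some $j\geq1$. Then
$$jmL-M=j(mL-M)+(j-1)M$$
has a non-zero section $e$. Hence $f/f'=ef/ef'$ is a quotient of sections of $jmL$. Now use theorem \ref{cox}(c).

(iv) Suppose that a non-zero linear form $w$ on $\langle\sigma\rangle$ vanishes on all these degrees. By (i), every non-zero homogeneous element of $S$ is a power of $x$ times an element of $S$ not divisible by $x$. So $w$ does not change sign on $\sigma$, and therefore $w(L)\neq0$. But $L$ is movable, so it has a section not divisible by $x$. This gives $w(L)=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of theorem \ref{formula}]
Put $q=\dim Y$ and $s=\dim\sigma$. The degrees of the non-zero homogeneous elements of $S$ generate a lattice $\Lambda$ of rank $s$. Choose quotients $v_1,\dots,v_s$ of homogeneous elements of $S$ whose degrees are a basis of $\Lambda$. By lemma \ref{face}(iii), the $v_j$ are algebraically independent over $\CC(Y)$ and the fraction field of $S$ is $\CC(Y)(v_1,\dots,v_s)$. Thus $d:=\dim S=q+s$.

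\medskip\noindent
\emph{Step 1. The canonical module.}
Since $S$ is factorial, the graded module $\omega_S=(\Omega^d_S)^{**}$ is free of rank one. Let $\theta$ be a homogeneous generator and $c\in\Lambda$ its degree. As $S$ is Cohen--Macaulay, the Hilbert series of $\omega_S$ is the rational function $(-1)^dP_\sigma(t^{-1})$. This is Stanley's formula \cite{Sta}; it follows by dualising a graded free resolution of $S$ over a polynomial ring. Hence
$$P_\sigma(t^{-1})=(-1)^d\,t^cP_\sigma(t),$$
and it remains to identify $c$.

By homogeneity,
$$\theta=v^c\,\eta\wedge\frac{dv_1}{v_1}\wedge\dots\wedge\frac{dv_s}{v_s},
\qquad 0\neq\eta\in\Omega^q_{\CC(Y)/\CC},$$
where $v^c$ is the monomial of degree $c$ in the $v_j$. The \emph{Euler fields} $v_j\,\partial/\partial v_j$ generate the torus action on $\Spec S$, so they are regular. Contracting $\theta$ with all of them gives $\theta'=\pm v^c\eta$. This form is regular on the smooth locus of $\Spec S$. It is non-zero at every smooth point where the Euler fields are linearly independent.

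\medskip\noindent
\emph{Step 2. The map $g\colon\widehat X\to\Spec S$ in codimension one.}
Let $D\subset X$ be a prime divisor and let $\widehat D=\{x=0\}$ be its preimage, with $x\in R$ a homogeneous prime. Let $z\in\widehat D$ be general. We claim that $g(z)$ is a smooth point, that $g$ is smooth at $z$, and that the Euler fields are independent at $g(z)$.

If $\widehat D$ dominates $\Spec S$, this follows from generic smoothness.

Otherwise $x$ divides a non-zero element of $S$. By lemma \ref{face}(i) we have $x\in S$ and $xR\cap S=xS$. So $\widehat D$ dominates the prime divisor $D'=\{x=0\}$ of the normal variety $\Spec S$, and $g(z)$ is a smooth point of both $\Spec S$ and $D'$. The map $\widehat D\to D'$ is smooth at $z$, and $x$ is a local equation for both divisors. Hence $g$ is smooth at $z$. By lemma \ref{face}(iv) there are $s$ homogeneous functions with linearly independent degrees which do not vanish at $g(z)$. So the Euler fields are independent there.

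\medskip\noindent
\emph{Step 3. Conclusion.}
We may regard $v^c\eta$ as a rational section of $\Omega^q_X\otimes\OO_X(c)$, whose pull-back to $\widehat X$ is $\pm g^*\theta'$. By steps 1 and 2, it has neither a zero nor a pole along any prime divisor of $X$. At the generic point, $\eta$ spans the determinant of the conormal sheaf $(T_X/T_{X/Y})^*$, which is saturated in $\Omega^1_X$. So this determinant is $\OO_X(-c)$, that is, $c=-K_X-c_1(T_{X/Y})$.
\end{proof}

\begin{proof}[Proof of theorem \ref{main1}]
Let $\varphi$ be defined by a movable class $L$, which we take nef if $\varphi$ is a morphism. An effective class $L$ is movable if and only if $h^0(L-D)<h^0(L)$ for every effective class $D\neq0$. By theorem \ref{constant}, $L$ is therefore movable on $X'$ as well, and it is nef on $X'$ if it is nef on $X$. Let $\varphi'$ be the rational contraction which it defines.

The function $h^0$ determines the effective cone, the face $\sigma$ and the series $P_\sigma$. It also determines $\dim Y$, which is the Iitaka dimension of $L$. So $\dim Y'=\dim Y$, and theorem \ref{formula} gives $c_1(T_{X'/Y'})=c_1(T_{X/Y})$.
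\end{proof}

\begin{corollary}\label{persist}
(i) Suppose that $\mu(T_{X/Y})>\mu(T_X)$ for a rational contraction with $0<\dim Y<\dim X$. Then every Fano manifold deformation equivalent to $X$ has unstable tangent bundle, and none is K\"ahler--Einstein. If equality holds, none has stable tangent bundle.

(ii) Let $(X_t)$ be a family. Suppose that each term of the Harder--Narasimhan filtration of $T_{X_0}$ is the relative tangent sheaf of a rational contraction. Then the Harder--Narasimhan polygon of $T_{X_t}$ is constant near $t=0$.
\end{corollary}

\begin{proof}
Part (i) is immediate. In (ii), theorem \ref{main1} shows that the polygon of $T_{X_t}$ lies on or above every vertex of the polygon of $T_{X_0}$. Being concave, it lies on or above that polygon. The opposite inequality holds near $0$ by semicontinuity \cite{Sh}.
\end{proof}

\section{Fano manifolds of dimension $\leq 3$}

By \cite{Fa}, the tangent bundle of a del Pezzo surface is stable, except for $\PP^1\times\PP^1$ and $\mathbb F_1$, where it is strictly semistable. By \cite{St}, it is stable for all Fano 3-folds with $b_2=1$, and its type is constant on each of the 87 families with $b_2\geq2$ in the original list of Mori and Mukai. One family was later added to that list \cite{MM}. So the following proposition completes the proof of theorem \ref{main2} for $n\leq3$.

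\begin{proposition}
Let $X$ be the blow-up of $(\PP^1)^3$ along a smooth rational curve $C$ of tridegree $(1,1,3)$. Then $T_X$ is stable.
\end{proposition}

\begin{proof}
We may assume that $C$ projects onto the diagonal of the first two factors. Let $H_1,H_2,H_3$ be the fibre classes and $E$ the exceptional divisor. Their degrees are $7,7,5$ and $12$, so $\mu(T_X)=26/3$.

Let $l_1,l_2,l_3$ be general lines of the three rulings. A general fibre of the third projection is $\PP^1\times\PP^1$ blown up in three points of the diagonal. Let $m$ be the strict transform of a general curve of bidegree $(1,1)$ through two of these points. A general point of $X$ lies on three such curves, and they are pairwise transversal there. Intersecting with the $H_i$ and $E$ gives
$$(-K_X)^2\equiv 6m+l_1+l_2+5l_3 .$$
On each of these curves $T_X$ splits as $\OO(2)\oplus\OO^2$, and a general one avoids any given subset of codimension two.

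Let $\CF\subset T_X$ be saturated of rank one. It has degree $2$ on such a curve if it is tangent to it, and degree $\leq0$ otherwise. Hence $\CF.m\leq0$, and $\CF$ is tangent to at most one of the $l_i$. If it is not tangent to $l_3$, then $\deg\CF\leq2$. If it is, then $\CF$ is the relative tangent sheaf of the conic bundle $X\to\PP^1\times\PP^1$, whose fibres are reduced. In this case $c_1(\CF)=2H_3-E$ has degree $-2$.

Let $\CF$ be saturated of rank two and put $N=c_1(T_X/\CF)$. We must show that $\deg N>26/3$. The degree of $N$ on each of our curves is $\geq0$, and it is $\geq2$ if the curve is not tangent to $\CF$. So either $\deg N\geq12$, or all three curves of class $m$ through a general point are tangent to $\CF$. In the second case $\CF$ is the relative tangent sheaf of the third projection, whose fibres are reduced. Then $N=2H_3$ has degree $10$.
\end{proof}

\section{Fano manifolds with $b_2=2$}

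Fix integers $a\geq2$ and $a+2\leq b\leq 2a+1$. Put $V=\CC^{a+1}$ and $W=\CC^{b+1}$. Let $\Phi=(\Phi_1,\Phi_2)$ be a pair of bilinear forms on $V\times W$ such that
\begin{equation}\label{rank}
\lambda_1\Phi_1+\lambda_2\Phi_2\ \text{ has rank } a+1\ \text{ for all }(\lambda_1,\lambda_2)\neq(0,0).
\end{equation}
Define
$$X_\Phi=\{\Phi_1=\Phi_2=0\}\subset\PP^a\times\PP^b,\qquad
W_0=\{y\in W\mid \Phi_1(\cdot,y)=\Phi_2(\cdot,y)=0\},$$
and let $k=\dim W_0$. A pencil of square matrices has a singular member, so \eqref{rank} forces $k\leq b-a-1$. Denote by $h$ and $\xi$ the hyperplane classes of $\PP^a$ and $\PP^b$.

\begin{theorem}\label{pencils}
i) The $X_\Phi$ are Fano manifolds of dimension $n=a+b-2$ with $b_2=2$. They belong to one deformation class, in which every value $0\leq k\leq b-a-1$ occurs.

ii) If $k=0$, then $T_{X_\Phi}$ is stable.

iii) If $k>0$, then $T_{X_\Phi}$ is unstable. Its Harder--Narasimhan filtration is $0\subset\CF_0\subset T_{X_\Phi}$, where $\CF_0$ has rank $k$ and $c_1(\CF_0)=k\xi$.
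\end{theorem}

The proof has three steps.

\smallskip\noindent
Step 1. Description of the two projections and computation of the degrees.

\noindent
Step 2. A bound for the first Chern class of a foliation on $X_\Phi$.

\noindent
Step 3. Comparison of slopes.

\medskip\noindent
\emph{Step 1.}
Write $X=X_\Phi$, and let $p\colon X\to\PP^a$ and $q\colon X\to\PP^b$ be the projections. By \eqref{rank}, the map $\Phi\colon W\otimes\OO\to\OO(1)^2$ on $\PP^a$ is surjective. Its kernel $\mathcal K$ is a bundle of rank $b-1$ with $c_1(\mathcal K)=-2h$, and $X=\PP(\mathcal K)$. So $X$ is smooth of dimension $n$, and $\Pic(X)=\ZZ h\oplus\ZZ\xi$. Put $A=a-1$ and $B=b-1$. Then $n=A+B$, and
$$-K_X=Ah+B\xi$$
is ample.

Let $\Sigma\subset\PP^b$ be the set of $y$ for which $\Phi_1(\cdot,y)$ and $\Phi_2(\cdot,y)$ are linearly dependent. It is the union of the projectivised kernels of the members of the pencil, so $\dim\Sigma\leq b-a$. Over $U=\PP^b\setminus\Sigma$ the map $q$ is the $\PP^{a-2}$-bundle $\PP(\mathcal K')$, where $\mathcal K'$ is the kernel of $V\otimes\OO_U\to\OO_U(1)^2$. The fibres over $\Sigma$ have dimension $a-1$, except over $\PP(W_0)$, where they have dimension $a$. Hence $\dim q^{-1}(\Sigma)\leq b-1$. So if $a\geq3$, then $q$ is smooth outside a subset of codimension at least two.

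Put $T_1=T_{X/\PP^a}$ and $T_2=T_{X/\PP^b}$. Then $T_1\cap T_2=0$ and
$$T_1(-\xi)=p^*\mathcal K/\OO(-\xi).$$
The inclusion $W_0\otimes\OO\subset\mathcal K$ gives a map $W_0\otimes\OO(\xi)\to T_1$, which is injective wherever $y\notin W_0$. Let $\CF_0\subset T_X$ be the saturation of its image.

\begin{lemma}\label{degrees}
Let $\alpha=\deg\OO(\xi)$ and $\beta=\deg\OO(h)$. Then
$$0<\beta<\mu(T_X)<\alpha\qquad\text{and}\qquad B(\alpha-\beta)<\beta .$$
\end{lemma}

\begin{proof}
Put $w_i=\binom{n-1}{i}A^iB^{n-1-i}$, with $w_{-1}=0$. Since $X$ has class $(h+\xi)^2$ in $\PP^{A+1}\times\PP^{B+1}$, we have
$$\alpha=w_{A-1}+2w_A+w_{A+1},\qquad \beta=w_{A-2}+2w_{A-1}+w_A .$$
One checks that $w_{A-1}=w_A=:w$, and then
$$\frac{\alpha}{w}=3+\frac{A(B-1)}{(A+1)B},\qquad
\frac{\beta}{w}=3+\frac{(A-1)B}{A(B+1)}.$$
Therefore
$$\frac{\alpha-\beta}{w}=\frac{B^2-A^2}{AB(A+1)(B+1)}>0 .$$
The slope $\mu(T_X)=(A\beta+B\alpha)/n$ thus lies strictly between $\beta$ and $\alpha$. Finally $B\leq2(A+1)$, so
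$$B(\alpha-\beta)<\frac{wB}{A(A+1)}\leq 2w<\beta. \qedhere$$
\end{proof}

\noindent
\emph{Step 2.}
We shall use Bott's vanishing in two equivalent forms:
\begin{equation}\label{bott}
\begin{aligned}
H^0(\PP^e,\Omega^j(c))&=0 &&\text{for } 1\leq j\leq e \text{ and } c\leq j,\\
H^0(\PP^e,{\textstyle\bigwedge^r} T(-c))&=0 &&\text{for } 0\leq r<e \text{ and } c>r.
\end{aligned}
\end{equation}

\begin{lemma}\label{fibres}
Let $g\colon X\to Y$ be a surjective morphism whose general fibre $P$ is isomorphic to $\PP^e$, $e\geq1$, and let $\ell\subset P$ be a line. Let $\CF\subset T_X$ be saturated, and suppose that $\CF'=\CF\cap T_{X/Y}$ has rank $r'<e$.

Then $c_1(\CF).\ell\leq r'$. If equality holds, the subspace $dg(\CF_z)$ of $T_{g(P)}Y$ is the same for all general $z\in P$.
\end{lemma}

\begin{proof}
On a general fibre, $\CF'$ restricts to a subsheaf of $T_P$, and $\CF/\CF'$ restricts to a subsheaf of the trivial bundle $g^*T_Y|_P$. The first has degree $\leq r'$ by \eqref{bott}. The second has degree $\leq0$. If that degree is $0$, its determinant is spanned by a constant multivector, so it is generically a constant subspace.
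\end{proof}

\begin{lemma}\label{key}
Let $\CF\subset T_X$ be a foliation of rank $r$ with $0<r<n$, and write $c_1(\CF)=uh+v\xi$. Then one of the following holds:
\begin{enumerate}
\item[(a)] $u+v\leq r-1$ and $v\leq B$;
\item[(b)] $c_1(\CF)=r\xi$ and $\CF\subset\CF_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose first that $\CF\supset T_1$. Then $\CF$ is the pull-back of a foliation of codimension $n-r$ on $\PP^a$. The latter is defined by a section of $\Omega^{n-r}(c)$ without divisorial zeros, and $c\geq n-r+1$ by \eqref{bott}. As $p$ is smooth, $c_1(\CF)=-K_X-ch$. Thus $v=B$ and $u+v=n-c\leq r-1$, which is (a).

If $a\geq3$ and $\CF\supset T_2$, the same argument applies to $q$, which is smooth in codimension one. It gives $c_1(\CF)=-K_X-c\xi$ with $c\geq n-r+1$, and again (a) holds.

From now on we exclude these two cases. Put $r_i=\rk(\CF\cap T_i)$. Lemma \ref{fibres} for $p$ gives $v\leq r_1\leq B$. We assume that $u+v\geq r$ and prove (b). We claim first that
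\begin{equation}\label{claim}
\CF\subset T_1\quad\text{and}\quad c_1(\CF)=r\xi .
\end{equation}

Let $a=2$. Then $q$ is an isomorphism over $U$, and $\Sigma$ has codimension at least two. The preimage $\lambda$ of a general line in $\PP^b$ satisfies $\xi.\lambda=1$ and $-K_X.\lambda=b+1$, so $h.\lambda=2$. Applying \eqref{bott} on $\PP^b$, we get $2u+v\leq r$. Hence
$$2r\leq2(u+v)\leq r+v\leq r+r_1\leq 2r .$$
So $v=r_1=r$ and $u=0$, which is \eqref{claim}.

Let $a\geq3$. Lemma \ref{fibres} for $q$ gives $u\leq r_2$. Since $r_1+r_2\leq r$, we must have
$$u=r_2,\qquad v=r_1,\qquad r=r_1+r_2 .$$
To obtain \eqref{claim} we have to show that $r_2=0$. Suppose that $r_2>0$.

Fix a general point $x\in\PP^a$. As $v=r_1$, lemma \ref{fibres} shows that $G=dp(\CF_{(x,y)})$ is independent of the general point $y\in\PP(\mathcal K_x)$. It has dimension $r-r_1=r_2$. Because $dp$ is injective on $T_2$, the space $G$ is the image of $(\CF\cap T_2)_{(x,y)}$. Choose $x'\in V$ representing a non-zero vector of $G\subset V/\CC x$. The tangent space at $(x,y)$ to the fibre of $q$ is cut out by $\Phi_1(\cdot,y)$ and $\Phi_2(\cdot,y)$. Therefore
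$$\Phi_1(x',y)=\Phi_2(x',y)=0$$
for general, hence for all, $y\in\mathcal K_x$. It follows that $\mathcal K$ is the constant subspace $\mathcal K_x$ along the line through $x$ and $x'$. This contradicts $c_1(\mathcal K)=-2h$, and \eqref{claim} is proved.

By \eqref{claim}, $\det\CF$ defines a non-zero section of $\bigwedge^r(p^*\mathcal K/\OO(-\xi))$. By the Borel--Weil theorem, the direct image of this bundle on $\PP^a$ is $\bigwedge^r\mathcal K\subset\bigwedge^rW\otimes\OO$. So the section is a constant element of $\bigwedge^rW$ which lies in $\bigwedge^r\mathcal K_x$ for every $x$. Since $\bigcap_x\mathcal K_x=W_0$, it lies in $\bigwedge^rW_0$. Hence $\CF\subset\CF_0$.
\end{proof}

\noindent
\emph{Step 3.}

\begin{proof}[Proof of theorem \ref{pencils}]
i) Condition \eqref{rank} defines an open subset of the vector space of all pairs $\Phi$. Over it the $X_\Phi$ form a smooth projective family, so they are deformation equivalent.

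Choose integers $\varepsilon_1,\dots,\varepsilon_{b-a}\geq0$ with sum $a+1$. Take coordinates $x_{j,i}$ $(1\leq i\leq\varepsilon_j)$ on $V$ and $y_{j,i}$ $(0\leq i\leq\varepsilon_j)$ on $W$. The pair
$$\Phi_1=\sum_j\sum_{i=1}^{\varepsilon_j}x_{j,i}\,y_{j,i-1},\qquad
\Phi_2=\sum_j\sum_{i=1}^{\varepsilon_j}x_{j,i}\,y_{j,i}$$
satisfies \eqref{rank}, and $k$ is the number of $j$ with $\varepsilon_j=0$. Since $b-a\leq a+1$, every $k$ with $0\leq k\leq b-a-1$ can be obtained.

\smallskip
For the remaining parts, note that in case (a) of lemma \ref{key}, lemma \ref{degrees} gives
\begin{equation}\label{small}
\deg\CF=(u+v)\beta+v(\alpha-\beta)\leq(r-1)\beta+B(\alpha-\beta)<r\beta .
\end{equation}

ii) If $T_X$ is not stable, it has a proper saturated subsheaf $\CF$ of slope $\mu_{\max}(T_X)\geq\mu(T_X)>\beta$. By lemma \ref{integrable}, $\CF$ is a foliation. Case (a) of lemma \ref{key} is excluded by \eqref{small}, and case (b) is excluded because $\CF_0=0$.

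iii) The subsheaf $W_0\otimes\OO(\xi)$ has slope $\alpha>\mu(T_X)$, so $T_X$ is unstable. The maximal destabilising subsheaf $\CF$ is a foliation, and by \eqref{small} it falls under case (b). Thus $\mu_{\max}(T_X)=\alpha$ and $\CF\subset\CF_0$. On the other hand, $\CF$ contains every subsheaf of slope $\mu_{\max}(T_X)$, in particular $W_0\otimes\OO(\xi)$. Hence $\CF=\CF_0$ and $c_1(\CF_0)=k\xi$.

Since $k<B$, we have
$$\mu(T_X/\CF_0)=\frac{A\beta+(B-k)\alpha}{n-k}>\beta .$$
If $T_X/\CF_0$ were unstable, the second term of the Harder--Narasimhan filtration would be a proper foliation of rank $>k$ and slope $>\beta$. This contradicts lemma \ref{key} and \eqref{small}.
\end{proof}

\begin{proof}[Proof of theorem \ref{main2} for $n\geq4$]
Put $a=\lfloor n/2\rfloor$ and $b=n+2-a$. Then $a\geq2$ and $a+2\leq b\leq a+3\leq2a+1$. Join a pair $\Phi$ with $k=1$, placed at $t=0$, by an affine line to a pair with $k=0$. Both \eqref{rank} and $k=0$ are open conditions. After removing finitely many points $t\neq0$ from the line, we obtain the required family.
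\end{proof}

\begin{remark}
By theorem \ref{pencils}(ii) and corollary \ref{persist}, every rational contraction of $X_\Phi$ with $0<\dim Y<n$ satisfies $\mu(T_{X_\Phi/Y})<\mu(T_{X_\Phi})$. So for $k>0$ the instability is not caused by any contraction, even after flips. This gives counterexamples with $b_2=2$, in every dimension $n\geq4$, to the expectation of \cite{St,Pe} recalled in the introduction.
\end{remark}

\begin{example}
Let $a=2$ and $b=4$. Then $q$ is the blow-up of $\PP^4$ along the cubic surface $\Sigma$. For $k=0$ this surface is the smooth cubic scroll. For $k=1$ it is the cone over a twisted cubic, and $\CF_0\simeq\OO(\xi)$ is the foliation by the lines through the vertex. Here $\alpha=90$, $\beta=81$ and $(-K_X)^4=351$, so that
$$\mu(\CF_0)=90>\tfrac{351}{4}=\mu(T_X).$$
\end{example}

\begin{example}\label{flag}
We show that a smooth Fano limit of a rational homogeneous space can have unstable tangent bundle. The degeneration itself is known; for $N=3$ see \cite{WW,Li}.

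Let $N\geq3$ be odd. A symplectic form on $\CC^{N+1}$ gives an extension
$$0\longrightarrow\CN\longrightarrow T_{\PP^N}(-1)\longrightarrow\OO(1)\longrightarrow0,$$
where $\CN$ is the null-correlation bundle. Multiply the extension class by $t\in\CC$, call the resulting bundle $Q_t$, and put $X_t=\PP(Q_t)$. For $t\neq0$ this is the variety of point-line flags in $\PP^N$, which is K\"ahler--Einstein. For $t=0$ we have $Q_0=\CN\oplus\OO(1)$.

Let $h$ be the hyperplane class of $\PP^N$, let $\OO(-\zeta)$ be the tautological subbundle, and put $\xi=\zeta+h$. The bundles $Q_t^*(1)$ are globally generated, because $\Omega^1_{\PP^N}(2)$ and its quotient $\CN^*(1)$ are. So $\xi$ is nef and relatively ample, and $-K_{X_t}=2h+N\xi$ is ample for all $t$. The summand $\OO(1)$ of $Q_0$ gives an inclusion $\OO(\xi)\subset T_{X_0/\PP^N}$.

Intersection numbers can be computed on the flag variety. By Weyl's dimension formula, $(xh+y\xi)^{2N-1}$ is a constant multiple of $x\,y^{N-1}(x+y)^{N-1}$. Taking the logarithmic derivative with respect to $y$ at $(x,y)=(2,N)$, we find
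$$\frac{\mu(\OO(\xi))}{\mu(T_{X_0})}=\frac{N-1}{N}+\frac{N-1}{N+2}\geq\frac{16}{15}.$$
Hence $T_{X_0}$ is unstable. The ratio tends to $2$ as $N\to\infty$.
\end{example}

\end{document}
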